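\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
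\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Ranks and syzygies of random catalecticants over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the catalecticant matrices of ternary forms, or equivalently bivariate Hankel matrices, over a fixed finite field. We prove that as the degree grows, the corank has the same limiting distribution as that of a random symmetric matrix. In particular, the probability of being nonsingular tends to $\prod_{i\ge1}(1-q^{1-2i})$, whereas for binary forms it is $1-q^{-1}$. More generally, we determine the limiting distribution of the Betti table of a random graded Artinian Gorenstein algebra of codimension three, in every characteristic. We deduce a Cohen--Lenstra law for $p$-adic catalecticants and a Bertini theorem for nets of alternating forms. Finally, we show that in more variables the same corank distribution holds up to an error which is exponentially small in the number of variables, uniformly in the degree.
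\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a finite field with $q$ elements, let $S=k[x_0,\dots,x_\ell]$, and let $\Lambda$ be a linear functional on the space $S_{2s}$ of forms of degree $2s$. The \emph{catalecticant} of $\Lambda$ is the symmetric bilinear form
\[
H_\Lambda\colon S_s\times S_s\lra k,\qquad H_\Lambda(f,g)=\Lambda(fg).
\]
In the monomial basis it is the $\ell$-variate Hankel matrix $(h_{\alpha+\beta})$, indexed by the $\alpha,\beta\in\mathbb N^\ell$ with $|\alpha|,|\beta|\le s$. Its minors are the classical equations for secant varieties of Veronese varieties (see \cite{IK}). We study the rank of $H_\Lambda$ when $\Lambda$ is chosen uniformly at random.

Two cases have long been understood. When $\ell=1$ we have ordinary Hankel matrices, and Daykin \cite{Day} showed that the corank is at least $r$ with probability exactly $q^{1-2r}$, for $1\le r\le s+1$. Elkies \cite{Elk} and Dwivedi--Grinberg \cite{DG} gave other proofs and refinements, and Garc\'ia-Armas--Ghorpade--Ram \cite{GGR} explained the probability $1-q^{-1}$ of nonsingularity by a correspondence with pairs of coprime polynomials. When $s=1$ we have all symmetric matrices, which were counted by MacWilliams \cite{Mac}. As $\ell\to\infty$ their corank equals $r$ with limiting probability
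\[
\mu(r):=c_q\,\frac{q^{-\binom{r+1}2}}{\eta(r)},\qquad\text{where}\quad
c_q:=\prod_{i\ge1}(1-q^{1-2i}),\quad \eta(r):=\prod_{i=1}^r(1-q^{-i})
\]
(see also \cite[Theorem 4.1]{FG}). For $\ell\ge2$ and growing $s$, we know of no earlier determination of the limiting distribution, or even of the probability of nonsingularity. Universality theorems such as Wood's \cite{Wood} assume independent entries, while a bivariate Hankel matrix of size $N$ has fewer than $4N$ free parameters.

In this paper we solve the problem for ternary forms. The answer is that of MacWilliams rather than that of Daykin.

\begin{theoremalpha}[Rank Theorem]\label{A}
Let $\ell=2$. For every prime power $q$ and every $r\ge0$,
\[
\lim_{s\to\infty}\Prob(\corank H_\Lambda=r)=\mu(r).
\]
In particular, $H_\Lambda$ is nonsingular with limiting probability $c_q$.
\end{theoremalpha}

Theorem \ref{A} is part of a statement about syzygies. A nonzero functional $\Lambda$ on $S_t$ determines its \emph{apolar ideal} $I_\Lambda$, and the quotients $S/I_\Lambda$ are precisely the graded Artinian Gorenstein quotients of $S$ of socle degree $t$. For $\ell=2$, the Betti table of $S/I_\Lambda$ is determined by the degrees of the minimal generators of $I_\Lambda$. Diesel \cite{Die} described the possible tables and the families in which they occur. Our second result gives their frequencies. Set
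\[
\nu(r):=c_q\,\frac{q^{-\binom r2}}{\eta(r)}.
\]

\begin{theoremalpha}[Betti Table Theorem]\label{B}
Let $\ell=2$ and fix $r\ge0$.
\begin{enumerate}
\item Let $t=2s$. As $s\to\infty$, the probability that $I_\Lambda$ is minimally generated by $r$ forms of degree $s$ and $2s+3-3r$ forms of degree $s+1$ tends to $\mu(r)$.
\item Let $t=2s+1$. As $s\to\infty$ with $s+r$ odd, the probability that $I_\Lambda$ is minimally generated by $s+2$ forms of degree $s+1$ and $r$ forms of degree $s+2$ tends to $\nu(r)$.
\end{enumerate}
\end{theoremalpha}

The numbers $\mu(r)$ add up to $1$, and so do the numbers $\nu(r)$ with $r$ of a given parity, so no other Betti tables contribute in the limit. The distribution in (2) is the Poonen--Rains distribution \cite{PR} conditioned on parity. Over $\mathbb F_2$ we have $\nu(0)\approx0.419$ and $\nu(2)\approx0.559$. Thus for large $t\equiv3\pmod4$, the most frequent Betti table over $\mathbb F_2$ is not the generic one.

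The agreement with symmetric matrices persists over the $p$-adic integers. There we find the distribution of Clancy--Kaplan--Leake--Payne--Wood \cite{CKLPW}, which also governs sandpile groups of random graphs \cite{Wood}.

\begin{corollaryalpha}[Cokernels]\label{C}
Let $H=(h_{\alpha+\beta})$ be indexed by the $\alpha,\beta\in\mathbb N^2$ with $|\alpha|,|\beta|\le s$, where the $h_\gamma\in\ZZ_p$ are independent and Haar distributed. For every finite abelian $p$-group $G$,
\[
\lim_{s\to\infty}\Prob(\coker H\cong G)
=c_p\,\frac{\#\{\text{symmetric perfect pairings }G\times G\to\mathbb Q/\ZZ\}}{|G|\,|\Aut G|}.
\]
\end{corollaryalpha}

The proof of Theorem \ref{B} also yields a statement in the manner of Poonen's Bertini theorem \cite{Poo}. Here the equations stay linear and it is the size of the matrix that grows.

\begin{corollaryalpha}[Nets of Constant Rank]\label{D}
Let $A_0,A_1,A_2$ be independent uniformly random alternating matrices over $k$ of odd size $m$. As $m\to\infty$, the probability that $x_0A_0+x_1A_1+x_2A_2$ has rank $m-1$ at every point of $\PP^2(\bar k)$ tends to $\prod_{i\ge1}\zeta_{\PP^2}(2i+1)^{-1}$.
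\end{corollaryalpha}

For a fixed $\ell\ge3$ we do not determine the limit. A different argument does give the following estimate, which shows that the corank distribution converges to $\mu$ along every sequence of pairs $(\ell,s)$ with $\ell\to\infty$.

\begin{theoremalpha}[Many Variables]\label{E}
For all $\ell\ge3$ and $s\ge1$,
\[
\sum_{r\ge0}\bigl|\Prob(\corank H_\Lambda=r)-\mu(r)\bigr|\le 9\,q^{1-\ell/2}.
\]
\end{theoremalpha}

We now outline the proof of Theorem \ref{B}. Results of this kind are usually obtained from the moments of $|\ker H_\Lambda|$. That route is closed here: for $\ell=2$ the single functional $\Lambda=0$ contributes $q^{3s+3}$ to the fourth moment.

We count free resolutions instead. By the structure theorem of Buchsbaum and Eisenbud \cite{BE}, the ideal $I_\Lambda$ is presented by an alternating matrix of forms. Diesel used these matrices to study families of Gorenstein algebras, and for us they take the place of the coprime pairs of \cite{GGR}. They are large, but their entries have bounded degree, and the only condition on them is to have corank one at each point of $\PP^2$. At finitely many points the moment method does apply. It shows that the local conditions become independent, although the values of the matrix at different points do not. This bounds the probability of each Betti table from above by an Euler product. A lower bound would normally require control of the points of large degree. We avoid this step, because the upper bounds turn out to add up to exactly $1$, so that none of them can be strict.

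The paper is organized as follows. In \S\ref{s1} we recall apolarity and reduce to a short list of Betti tables. In \S\ref{s2} we count the alternating matrices presenting a given ideal, and in \S\ref{s3} we prove the independence of the local conditions. Theorems \ref{A} and \ref{B} and Corollary \ref{D} are proved in \S\ref{s4}, Corollary \ref{C} in \S\ref{s5}, and Theorem \ref{E} in \S\ref{s6}. Some questions are collected in \S\ref{s7}.

\section*{Notation and Conventions}

\begin{enumerate}
\item Except in \S\ref{s6}, we take $S=k[x_0,x_1,x_2]$, with irrelevant ideal $\mm$. We put $N(j):=\dim_kS_j$, which is $0$ for $j<0$.
\item Maps of graded modules have degree zero. \emph{Alternating} matrices are skew-symmetric with zero diagonal.
\item Random elements of finite sets are uniformly distributed.
\item We put $\eta(\infty):=\lim_r\eta(r)>0$. We will use Euler's identity
\[
\sum_{r\ge0}\frac{z^rq^{-\binom r2}}{\eta(r)}=\prod_{i\ge0}(1+zq^{-i}).
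\]
Since $\prod_{i\ge1}(1+q^{-i})=c_q^{-1}$, the values $z=q^{-1}$ and $z=\pm1$ give
\[
\sum_r\mu(r)=\sum_{r\text{ even}}\nu(r)=\sum_{r\text{ odd}}\nu(r)=1.
\]
\item A closed point $x\in\PP^2$ has residue field $k_x$, of order $Q_x=q^{\deg x}$. We fix homogeneous coordinates in $k_x^3$ for $x$, so that $f(x)\in k_x$ is defined for $f\in S$.
\item For $w>2$ we have $\zeta_{\PP^2}(w)^{-1}=\prod_x(1-Q_x^{-w})=(1-q^{-w})(1-q^{1-w})(1-q^{2-w})$. Hence
\[
\Gamma_q:=\prod_{i\ge1}\zeta_{\PP^2}(2i+1)^{-1}=\frac{c_q\,\eta(\infty)}{1-q^{-1}}.
\]
\end{enumerate}

\section{Preliminaries on Gorenstein algebras}\label{s1}

In this section we recall the structure of apolar ideals and discard those with generators of unusually low degree.

\subsection{Apolarity and the structure theorem}
For $\Lambda\in S_t^\vee$, the apolar ideal $I=I_\Lambda$ is given by
\[
I_j=\{f\in S_j\mid \Lambda(fS_{t-j})=0\}.
\]
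If $t=2s$, then $I_s=\ker H_\Lambda$. If $\Lambda\ne0$, then $S/I$ is Artinian Gorenstein of socle degree $t$ by Macaulay's theorem (see \cite{IK}), and $I_t=\ker\Lambda$ determines $\Lambda$ up to a scalar. We use the graded form of the structure theorem, which holds over any field.

\begin{theorem}[{\cite[Theorem 2.1 and \S3]{BE}}]\label{structure}
Let $0\ne\Lambda\in S_t^\vee$ and put $e=t+3$. Then $I=I_\Lambda$ has a minimal graded free resolution
\[
0\lra S(-e)\lra F^\vee(-e)\overset{\varphi}{\lra}F\lra I\lra0,
\]
where $F=\bigoplus_{i=1}^mS(-d_i)$ has odd rank and $\varphi$ is alternating.
\end{theorem}

We write $F_\Lambda$ for the module $F$. The entry $\varphi_{ij}$ has degree $e-d_i-d_j$ and lies in $\mm$, and $1\le d_i\le t+1$. The sheaf associated with $I$ is $\mathcal O_{\PP^2}$. Therefore $\varphi(x)$ has corank one at every closed point $x$, and a comparison of first Chern classes gives
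\begin{equation}\label{degree}
\sum_{i=1}^m(e-2d_i)=e.
\end{equation}
Since $I$ has grade $3$, every $S$-linear map $I\to S$ is multiplication by an element of $S$. In particular, the graded module $I$ determines the ideal $I$, and its automorphisms are scalars.

\subsection{Degrees of generators}

\begin{lemma}\label{first}
For $0\le j\le t$, the expected number of nonzero elements of $(I_\Lambda)_j$ is at most $q^{N(j)-N(t-j)}$.
\end{lemma}

\begin{proof}
For $0\ne f\in S_j$, the space $fS_{t-j}$ has dimension $N(t-j)$. Thus $\Lambda$ vanishes on it with probability $q^{-N(t-j)}$.
\end{proof}

\begin{lemma}\label{shapes}
With probability tending to $1$ as $s\to\infty$, the following hold.
\begin{enumerate}
\item If $t=2s$, then $(I_\Lambda)_{s-1}=0$, and for some $r,u\ge0$ the module $F_\Lambda$ is isomorphic to
\[
F^{\mathrm{ev}}_{r,u}:=S(-s)^r\oplus S(-s-1)^n\oplus S(-s-2)^u,\qquad n=2s+3-3r+u.
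\]
\item If $t=2s+1$, then $(I_\Lambda)_s=0$, and for some $r\ge0$ with $s+r$ odd, $F_\Lambda$ is isomorphic to
\[
F^{\mathrm{odd}}_r:=S(-s-1)^n\oplus S(-s-2)^r,\qquad n=s+2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{first}, the stated vanishings fail with probability at most $q^{-2s-3}$ and $q^{-s-2}$, respectively. Suppose that they hold, so that $\Lambda\ne0$. Each column of $\varphi$ is nonzero with entries in $\mm$, so $e-d_i>\min_jd_j$ for all $i$. In both cases this gives $d_i\le s+2$. The value of $n$ follows from \eqref{degree}, and the parity in (2) from the fact that $m$ is odd.
\end{proof}

\section{Counting resolutions}\label{s2}

Here we bound the probability of a Betti table in terms of alternating matrices. Fix $t$, put $e=t+3$, and let $F=\bigoplus_{i=1}^mS(-d_i)=\bigoplus_jS(-j)^{\beta_j}$ have odd rank. Let $\Alt(F)$ be the vector space of alternating maps $F^\vee(-e)\to F$ with entries in $\mm$. Let $\gamma(F)$ be the proportion of its elements that have corank one at every closed point of $\PP^2$. Finally, set
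\[
\sigma(F):=\sum_{i\le j}N(d_i+d_j-e),\qquad
\delta(F):=N(t)-1-\dim\Alt(F)+\dim\End(F)-\sigma(F).
\]

\subsection{Stabilizers}
The group $\Aut(F)\times k^\times$ acts on $\Alt(F)$ by $(g,\lambda)\cdot\varphi=\lambda g\varphi g^T$. The action preserves the isomorphism class of $\coker\varphi$.

\begin{lemma}\label{stab}
If $\varphi$ is as in Theorem \ref{structure}, then its stabilizer has order at most $(q-1)q^{\sigma(F)}$.
\end{lemma}

\begin{proof}
If $(g,\lambda)$ fixes $\varphi$, then $g$ preserves $\im\varphi$ and acts on $I=\coker\varphi$ by a scalar. The pairs $(c,c^{-2})$ with $c\in k^\times$ fix $\varphi$ and realize all scalars. It is therefore enough to show that at most $q^{\sigma(F)}$ elements of the stabilizer act trivially on $I$.

For such an element, $g-1$ maps $F$ into $\im\varphi$. Hence $g=1+\varphi h$ for some $h\colon F\to F^\vee(-e)$, and $h_{ij}$ has degree $d_i+d_j-e$. As $\varphi^T=-\varphi$, we have
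\[
g\varphi g^T=\varphi+\varphi w\varphi,\qquad w:=h-h^T-h\varphi h^T.
\]
The entries of $\varphi$ lie in $\mm$. Comparing the terms of lowest degree in $\lambda(\varphi+\varphi w\varphi)=\varphi$ gives $\lambda=1$, and then $\varphi w\varphi=0$. Thus $\varphi w\colon F\to F$ factors through a map $I\to F$, which is zero because all $d_i>0$. So $w$ maps $F$ into $\ker\varphi=S(-e)$, and $w=0$ because all $d_i<e$. We obtain
\[
h_{ji}=h_{ij}-\sum_{a,b}h_{ia}\varphi_{ab}h_{jb}.
\]
In each nonzero term of the sum, $h_{ia}$ and $h_{jb}$ have smaller degree than $h_{ij}$. By induction on the degree, $h$ is determined by its entries $h_{ij}$ with $i\le j$, for which there are $q^{\sigma(F)}$ choices.
\end{proof}

\begin{proposition}\label{mass}
We have
\[
\Prob(F_\Lambda\cong F)\le(1-q^{-1})\,\frac{q^{-\delta(F)}\,\gamma(F)}{\prod_j\eta(\beta_j)}.
\]
\end{proposition}

\begin{proof}
Each apolar ideal with $F_\Lambda\cong F$ gives an orbit in $\Alt(F)$ whose elements have corank one everywhere. Distinct ideals give distinct orbits, and by Lemma \ref{stab} each orbit has at least $|\Aut(F)|\,q^{-\sigma(F)}$ elements. An endomorphism of $F$ is invertible if and only if its constant diagonal blocks are, so $|\Aut(F)|=q^{\dim\End(F)}\prod_j\eta(\beta_j)$. To conclude, note that each ideal comes from $q-1$ of the $q^{N(t)}$ functionals.
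\end{proof}

\subsection{The exponents}

\begin{lemma}\label{exponents}
In the notation of Lemma \ref{shapes},
\[
\delta(F^{\mathrm{ev}}_{r,u})=\binom{r+1}2+nu\qquad\text{and}\qquad\delta(F^{\mathrm{odd}}_r)=\binom r2.
\]
\end{lemma}

\begin{proof}
We have $N(t)-1=e(e-3)/2$, and the terms are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & F^{\mathrm{ev}}_{r,u} & F^{\mathrm{odd}}_r\\ \hline
e & 3r+n-u & 2n\\
\dim\Alt(F) & 10\binom r2+6rn+3\binom n2+3ru & 6\binom n2+3nr\\
\dim\End(F) & r^2+n^2+u^2+3rn+3nu+6ru & n^2+r^2+3nr\\
\sigma(F) & nu+3\binom{u+1}2 & \binom{r+1}2
\end{array}
\]
Substituting them in the definition of $\delta$ gives the result.
\end{proof}

\section{Independence of the local conditions}\label{s3}

The aim of this section is to bound $\gamma(F)$. Fix integers $a,b\ge1$ and $r\ge0$, and a finite-dimensional subspace $W\subseteq S$. For $n$ such that $m=n+r$ is odd, let $\varphi$ be a random alternating $m\times m$ matrix subject to
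\[
\varphi_{il}\in S_a\ \ (i<l\le n),\qquad \varphi_{il}\in S_b\ \ (i\le n<l),\qquad \varphi_{il}\in W\ \ (n<i<l).
\]
After reordering a basis, $\Alt(F^{\mathrm{ev}}_{r,0})$ is the case $(a,b,W)=(1,2,S_3)$, and $\Alt(F^{\mathrm{odd}}_r)$ is the case $(2,1,0)$. Fix also a finite set $T$ of closed points of $\PP^2$. All limits in this section are taken as $n\to\infty$.

\subsection{Joint moments}
Let $X_{x,j}$ be the number of linearly independent $j$-tuples in $\ker\varphi(x)\subseteq k_x^m$. As in \cite{Wood}, we compute moments by separating general tuples from degenerate ones.

\begin{proposition}\label{moments}
For any integers $j_x\ge0$,
\[
\lim\EE\prod_{x\in T}X_{x,j_x}=\prod_{x\in T}Q_x^{\binom{j_x+1}2}.
\]
\end{proposition}

\begin{proof}
Let $V=\bigoplus_{x\in T}k_x^{j_x}$, on which $f\in S$ acts by $f(x)$ in the summand of $x$. Put
\[
J=\dim_kV,\qquad D=\sum_{x\in T}\binom{j_x+1}2\deg x.
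\]
A bar will denote extension of scalars to $\bar k$. Thus $\overline V=\bigoplus_{\bar x}\bar k^{j_x}$, where $\bar x$ runs over the geometric points above $T$.

To give $j_x$ column vectors in $k_x^m$ for each $x$ is to give their rows $w_1,\dots,w_m\in V$. Call $w=(w_l)$ \emph{admissible} if the columns are independent for each $x$. The columns lie in the respective kernels if and only if
\begin{equation}\label{rows}
\sum_{l=1}^m\varphi_{il}w_l=0\qquad(1\le i\le m).
\end{equation}
These equations are $k$-linear in $\varphi$, and we must sum their probability over all admissible $w$. Let $V_0$ be the $k$-span of $w_1,\dots,w_n$, and choose $L\subseteq\{1,\dots,n\}$ such that $(w_l)_{l\in L}$ is a basis of $V_0$.

Suppose first that $V_0=V$. We claim that the system \eqref{rows} has rank $mJ-D$. The alternating matrices over $k_x$ that kill $j$ independent vectors form a subspace of codimension $\binom m2-\binom{m-j}2=mj-\binom{j+1}2$. So the rank is at most $mJ-D$.

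For the opposite inequality, note that $S_aV=S_bV=V$. Hence the entries $\varphi_{il}$ with $i\notin L$ and $l\in L$ can be chosen to give arbitrary values to the left sides of the equations with $i\notin L$. This accounts for rank $(m-J)J$. The entries of the principal submatrix $\varphi_L$ occur only in the remaining equations, and we compute their contribution over $\bar k$. The $J\times J$ matrix $w_L$ with rows $(w_l)_{l\in L}$ is invertible, and each of its column indices $\alpha$ belongs to a geometric point $\bar x_\alpha$. So $\psi=w_L^T\varphi_Lw_L$ ranges over all alternating matrices with entries in $\overline S_a$. The equations on $\varphi_L$ read $\psi_{\alpha\beta}(\bar x_\beta)=0$ for all $\alpha,\beta$. Since $\overline S_a$ separates points, an unordered pair $\alpha\ne\beta$ gives two independent conditions if $\bar x_\alpha\ne\bar x_\beta$, and one otherwise. Their number is
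\[
J(J-1)-\sum_{x\in T}\binom{j_x}2\deg x=J^2-D.
\]
This proves the claim. There are $(1-o(1))q^{mJ}$ tuples $w$ with $V_0=V$, and all are admissible. Together they contribute $(1-o(1))q^D$.

Now let $w$ be admissible with $V_0\ne V$, and put $V_1=S_aV_0+\sum_{l>n}S_bw_l$. We claim that $\dim V_1>\dim V_0$. Choose $g\in\overline S_a$ that vanishes at no point above $T$, so that $g$ acts invertibly on $\overline V$. If the claim fails, then $\overline V_1=g\overline V_0$, and this space is stable under $f/g$ for every $f\in\overline S_a$. These functions separate the points above $T$, so $\overline V_1$ is the direct sum of its components at those points. It contains $\overline S_aw_l$ or $\overline S_bw_l$ for each $l$, and hence every component of every $w_l$. By admissibility $\overline V_1=\overline V$, which contradicts $V_0\ne V$.

Consider the equations \eqref{rows} with $i\le n$ and $i\notin L$. Fix all entries of $\varphi$ except the $\varphi_{il}$ with $i$ in this range and with $l\in L$ or $l>n$. The left sides of these equations are then independent, and each is uniform on a coset of $V_1$. Thus, writing $v=\dim V_0$, the system holds with probability at most $q^{-(n-J)(v+1)}$. For a given $V_0$ there are at most $q^{nv+rJ}$ tuples $w$, and the number of subspaces $V_0$ does not depend on $n$. The total contribution of these tuples is therefore $O(q^{-n})$.
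\end{proof}

\subsection{From moments to coranks}
These moments determine the distribution only when the parity of the corank is known, as in the work of Heath-Brown \cite{HB}. We use his device of an entire function with prescribed zeros.

\begin{proposition}\label{local}
We have
\[
\lim\Prob\bigl(\corank\varphi(x)=1\text{ for all }x\in T\bigr)=\prod_{x\in T}\prod_{i\ge1}(1-Q_x^{-2i-1}).
\]
\end{proposition}

\begin{proof}
Let $Y_x=|\ker\varphi(x)|$, which is an odd power of $Q=Q_x$. Sorting linear maps $k_x^j\to\ker\varphi(x)$ by their kernels gives $Y_x^j=\sum_i\binom ji_QX_{x,i}$. By Proposition \ref{moments} and the $Q$-binomial theorem,
\[
\lim\EE\prod_xY_x^{j_x}=\prod_xM_{x,j_x},\qquad
M_{x,j}:=\sum_i\binom ji_QQ^{\binom{i+1}2}=\prod_{i=1}^j(1+Q^i).
\]
As all moments are bounded, the laws of $(Y_x)_{x\in T}$ are tight, and every subsequential limit $(Y'_x)$ has these joint moments. Consider
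\[
\Phi_x(y)=\prod_{i\ge1}(1-yQ^{-2i-1})=\sum_{j\ge0}a_{x,j}y^j.
\]
It vanishes at $Q^3,Q^5,\dots$ and not at $Q$. Euler's identity gives $a_{x,j}=O(Q^{-j^2})$, so $\sum_j|a_{x,j}|M_{x,j}<\infty$. By Fubini's theorem,
\[
\Prob(Y'_x=Q_x\text{ for all }x)\prod_x\Phi_x(Q_x)=\EE\prod_x\Phi_x(Y'_x)=\prod_x\sum_ja_{x,j}M_{x,j}.
\]
Hence the limit in the statement exists, and it is determined by the limiting moments and the oddness of the coranks.

To evaluate it, replace the $\varphi(x)$ by independent random alternating $m\times m$ matrices over the fields $k_x$. For these, $\EE X_{x,j}=Q^{\binom{j+1}2}\prod_{i<j}(1-Q^{i-m})$, so the limiting moments are the same. A matrix of corank one is given by its kernel and a symplectic form on the quotient. There are $Q^{\binom{m-1}2}\prod_{i=1}^{(m-1)/2}(1-Q^{1-2i})$ such forms, so corank one has probability
\[
\frac{1-Q^{-m}}{1-Q^{-1}}\prod_{i=1}^{(m-1)/2}(1-Q^{1-2i})=\prod_{i=1}^{(m-1)/2}(1-Q^{-2i-1}).\qedhere
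\]
\end{proof}

Letting $T$ exhaust the closed points of $\PP^2$, we obtain the bound we need.

\begin{corollary}\label{sieve}
For fixed $r$, we have $\limsup_s\gamma(F^{\mathrm{ev}}_{r,0})\le\Gamma_q$. Likewise $\limsup_s\gamma(F^{\mathrm{odd}}_r)\le\Gamma_q$, where $s+r$ is odd.
\end{corollary}

\section{Ranks and syzygies of ternary forms}\label{s4}

We now combine the previous two sections. The following observation turns upper bounds into limits.

\begin{lemma}\label{squeeze}
Let $\pi$ be a probability distribution on $\mathbb N$, and let $p_s(r)\ge0$ satisfy
\[
\limsup_sp_s(r)\le\pi(r)\ \text{ for all }r,\qquad \lim_{R\to\infty}\liminf_s\sum_{r\le R}p_s(r)=1.
\]
Then $p_s(r)\to\pi(r)$ for all $r$.
\end{lemma}

\begin{proof}
For $R\ge r$ we have $\liminf_sp_s(r)\ge\liminf_s\sum_{j\le R}p_s(j)-\sum_{j\ne r}\pi(j)$. As $R\to\infty$, the right side tends to $\pi(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
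(1) Put $p_s(r)=\Prob(F_\Lambda\cong F^{\mathrm{ev}}_{r,0})$. By Proposition \ref{mass}, Lemma \ref{exponents} and Corollary \ref{sieve},
\[
\limsup_sp_s(r)\le\frac{(1-q^{-1})\,\Gamma_q}{\eta(\infty)}\cdot\frac{q^{-\binom{r+1}2}}{\eta(r)}=\mu(r).
\]
It remains to check the second hypothesis of Lemma \ref{squeeze}. By Lemma \ref{first} and Markov's inequality, $\dim(I_\Lambda)_s>R$ with probability at most $1/(q^{R+1}-1)$. If $F_\Lambda\cong F^{\mathrm{ev}}_{r,u}$, then $\dim(I_\Lambda)_s=r$. For fixed $r\le R$, Proposition \ref{mass} with $\gamma\le1$ gives
\[
\sum_{u\ge1}\Prob(F_\Lambda\cong F^{\mathrm{ev}}_{r,u})\le\eta(\infty)^{-3}\sum_{u\ge1}q^{-(2s+3-3r)u}\lra0.
\]
By Lemma \ref{shapes}, we conclude that $\liminf_s\sum_{r\le R}p_s(r)\ge1-1/(q^{R+1}-1)$, as required.

(2) Fix the parity of $s$. Put $p_s(r)=\Prob(F_\Lambda\cong F^{\mathrm{odd}}_r)$, which is zero unless $s+r$ is odd. The same three results give $\limsup_sp_s(r)\le\nu(r)$. Proposition \ref{mass} also gives $p_s(r)\le\eta(\infty)^{-2}q^{-\binom r2}$ for all $s$ and $r$, and $\sum_rp_s(r)\to1$ by Lemma \ref{shapes}. So Lemma \ref{squeeze} applies, with $\pi$ the restriction of $\nu$ to the $r$ for which $s+r$ is odd.
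\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $F_\Lambda\cong F^{\mathrm{ev}}_{r,0}$, then $H_\Lambda$ has corank $r$. Hence $\liminf_s\Prob(\corank H_\Lambda=r)\ge\mu(r)$ for every $r$. Since $\sum_r\mu(r)=1$, each probability converges to $\mu(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Write $m=2s+3$ and $F=F^{\mathrm{ev}}_{0,0}$. Then $\Alt(F)$ consists of all alternating $m\times m$ matrices of linear forms, and the probability in question is $\gamma(F)$. By Proposition \ref{mass},
\[
\gamma(F)\ge\frac{\eta(m)}{1-q^{-1}}\Prob(F_\Lambda\cong F),
\]
and the right side tends to $\Gamma_q$ by Theorem \ref{B}. Corollary \ref{sieve} gives the matching upper bound.
\end{proof}

\section{Cokernels}\label{s5}

To pass from $\mathbb F_p$ to $\ZZ_p$, we need to know that the forms in $\ker H_\Lambda$ satisfy no quadratic relation. This follows from the known resolution of $I^2$ (see \cite{KU}). We include the argument, which is valid in every characteristic.

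\begin{lemma}\label{square}
If $t=2s$ and $I=I_\Lambda$ satisfies $I_{s-1}=0$, then the multiplication map $\Sym^2_k(I_s)\to S_{2s}$ is injective.
\end{lemma}

\begin{proof}
Put $F'=F^\vee(-e)$, let $(v_i)$ be a basis of $F$, and consider
\[
0\lra\wedge^2F'\oplus S(-e)\lra F'\otimes F\lra\Sym^2F.
\]
The second map is $y\otimes v\mapsto\varphi(y)v$. The first is given by $y\wedge z\mapsto y\otimes\varphi(z)-z\otimes\varphi(y)$ and $1\mapsto\sum_iv_i^*\otimes v_i$. This is a complex because $\varphi$ is alternating, and its cokernel is $\Sym^2_SI$.

Localize at a prime other than $\mm$. Then $\coker\varphi$ is free of rank one, so we may assume that $F=F_0\oplus Sv_m$ with $F_0=\im\varphi$ and $\ker\varphi=Sv_m^*$. Identifying $F'$ with $F_0\oplus Sv_m^*$ by means of $\varphi$, the kernel of the second map is
\[
\wedge^2F_0\oplus(v_m^*\otimes F_0)\oplus S(v_m^*\otimes v_m),
\]
and the first map is an isomorphism onto it. By the acyclicity lemma \cite[Lemma 20.11]{Eis}, the complex is exact. So $\Sym^2_SI$ has projective dimension at most $2$, and it has no nonzero submodule of finite length. The kernel of $\Sym^2_SI\to S$ has finite length, hence is zero. Finally, $(\Sym^2_SI)_{2s}=\Sym^2_k(I_s)$, because $I$ vanishes in degrees below $s$.
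\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Write $H=H_\Lambda$, where $\Lambda$ is a Haar random functional on the forms of degree $2s$ over $\ZZ_p$. Condition on its reduction modulo $p$, so that $\Lambda=\Lambda_0+p\Lambda_1$ with $\Lambda_0$ fixed and $\Lambda_1$ Haar random. By Lemma \ref{shapes}, we may assume that the reduction satisfies the hypothesis of Lemma \ref{square}. Let $r$ be its corank. Lift a basis of its kernel to forms $g_1,\dots,g_r$, and extend these to a basis of the forms of degree $s$. In this basis
\[
H=\begin{pmatrix}pC&pB^T\\ pB&A\end{pmatrix},
\]
where $A,B,C$ are integral, depend affinely on $\Lambda_1$, and $A$ is invertible. Thus $\coker H\cong\coker(p\Sigma)$, where $\Sigma=C-pB^TA^{-1}B$.

By Lemma \ref{square}, the products $g_ig_j$ with $i\le j$ are independent modulo $p$. So the entries $C_{ij}$ with $i\le j$ are part of a system of affine coordinates on the space of $\Lambda_1$. Fix the other coordinates. Then $C\mapsto B^TA^{-1}B$ is $1$-Lipschitz, so $C\mapsto\Sigma$ is an isometry of the space of symmetric $r\times r$ matrices over $\ZZ_p$. It permutes the residue classes modulo each power of $p$, and therefore $\Sigma$ is Haar distributed.

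The same reasoning applies to a Haar random symmetric matrix whose reduction has corank $r$. In both models the corank converges in law to $\mu$, by Theorem \ref{A} and \cite{Mac}. Hence the two cokernels have the same limiting distribution. For symmetric matrices, \cite[Theorem 2]{CKLPW} states that the cokernel with its pairing is isomorphic to $(G,\langle\,,\rangle)$ with limiting probability $c_p/(|G|\,|\Aut(G,\langle\,,\rangle)|)$. Summing over the isomorphism classes of pairings on $G$ gives the result.
\end{proof}

\section{Forms in many variables}\label{s6}

In this section $S=k[x_0,\dots,x_\ell]$ with $\ell\ge3$. Put $N(j)=\binom{\ell+j}\ell$ and $N=N(s)$. We view $H=H_\Lambda$ as a map $S_s\to S_s^\vee$, and we write $\rho$ for its corank and $p(r)=\Prob(\rho=r)$. The distribution $\mu$ is characterized by the recursion
\[
\mu(r)=(q^{r+1}-1)\mu(r+1),
\]
which Fulman and Goldstein \cite{FG} used to apply Stein's method to symmetric matrices. We show that $p$ nearly satisfies it, by changing $\Lambda$ at a rational point.

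Fix a set $P\subseteq k^{\ell+1}$ of representatives for $\PP^\ell(k)$, so that $|P|\ge q^\ell$. For $x\in P$, let $\epsilon_x\in S_s^\vee$ be evaluation at $x$. Any two of these functionals are linearly independent. Set
\[
A_x=\#\{f\in S_s\mid Hf=\epsilon_x,\ f(x)=1\},\qquad B_x=\#\{f\in S_s\mid Hf=0,\ f(x)=1\},
\]
and let $\bar A$ and $\bar B$ be their averages over $x\in P$.

\begin{lemma}\label{switch}
For all $r\ge0$, we have $\EE[\bar A\,\mathbf 1_{\rho=r}]=\EE[\bar B\,\mathbf 1_{\rho=r+1}]$.
\end{lemma}

\begin{proof}
Subtracting evaluation at $x$ from $\Lambda$ preserves the uniform distribution and replaces $H$ by $H'=H-\epsilon_x\otimes\epsilon_x$. Clearly $A_x(H)=B_x(H')$. Suppose that this number is nonzero, and let $f$ be one of the forms counted. For $g\in\ker H$ we have $g(x)=H(f,g)=0$. It follows that $\ker H=\ker H'\cap\ker\epsilon_x$, and so $\ker H'=\ker H\oplus kf$. Thus the corank increases by exactly one. Now average over $x$.
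\end{proof}

\begin{lemma}\label{concentration}
We have $\EE|\bar B-(q^\rho-1)/q|\le q^{-\ell/2}$ and $\EE|\bar A-1/q|\le2q^{-\ell/2}$.
\end{lemma}

\begin{proof}
For $f\ne0$, the functional $Hf$ is uniform in $S_s^\vee$. Let $\theta(f)$ be the proportion of $x\in P$ with $f(x)=1$. Then $\bar B$ is the sum of $\theta(f)$ over the nonzero $f\in\ker H$, so the first expectation is at most $q^{-N}\sum_f|\theta(f)-1/q|$. The values of a random $f$ at the points of $P$ are uniform and pairwise independent. By the Cauchy--Schwarz inequality, this average is at most $|P|^{-1/2}$.

Next, $\EE A_x=1/q$. To bound $\EE A_xA_y$, consider pairs $(f,g)$ with $f(x)=g(y)=1$. The conditions $Hf=\epsilon_x$ and $Hg=\epsilon_y$ force $g(x)=f(y)$, and they prescribe $\Lambda$ on $fS_s+gS_s$. If $\gcd(f,g)$ has degree $w$, this space has dimension $2N-N(w)$. We distinguish three cases.

The pairs with $w=0$ contribute at most $q^{2N-3}q^{1-2N}=q^{-2}$ if $x\ne y$, and at most $q^{-1}$ if $x=y$. The pairs with $w=s$ are proportional. They contribute $0$ if $x\ne y$, and $q^{-1}$ if $x=y$. For $0<w<s$ there are at most $q^{N(w)+2N(s-w)}$ pairs, so these contribute at most
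\[
\Delta:=\sum_{w=1}^{s-1}q^{-2(N(s)-N(w)-N(s-w))}.
\]
For $i\ge0$ we have $N(i+2)-2N(i+1)+N(i)=\binom{\ell+i}{\ell-2}\ge\binom\ell2$. Summing twice gives $N(s)-N(w)-N(s-w)\ge w(s-w)\binom\ell2-1$. Since $\ell\ge3$,
\[
\Delta\le(s-1)\,q^{2-(s-1)\ell(\ell-1)}\le q^{2-\ell(\ell-1)}\le q^{-\ell}.
\]
Therefore the variance of $\bar A$ is at most $\Delta+2/(q|P|)\le2q^{-\ell}$, which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Put $\xi_r=p(r)-(q^{r+1}-1)p(r+1)$. By Lemma \ref{switch},
\[
\frac{\xi_r}q=\EE\Bigl[\Bigl(\frac1q-\bar A\Bigr)\mathbf 1_{\rho=r}\Bigr]+\EE\Bigl[\Bigl(\bar B-\frac{q^\rho-1}q\Bigr)\mathbf 1_{\rho=r+1}\Bigr].
\]
Lemma \ref{concentration} then gives $\sum_r|\xi_r|\le\varepsilon:=3q^{1-\ell/2}$. Let $\lambda=p(0)/\mu(0)$ and $u_r=p(r)-\lambda\mu(r)$. Then $u_0=0$ and
\[
u_{r+1}=\frac{u_r-\xi_r}{q^{r+1}-1}.
\]
For $r\ge1$ the denominator is at least $3$. So the finite sum $U=\sum_r|u_r|$ satisfies $U\le\varepsilon+U/3$, that is, $U\le3\varepsilon/2$. Finally $|1-\lambda|=|\sum_ru_r|\le U$, and hence $\sum_r|p(r)-\mu(r)|\le2U\le3\varepsilon$.
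\end{proof}

\section{Questions}\label{s7}

Theorems \ref{A} and \ref{E} leave one regime open.

\begin{question}
Fix $q$ and $\ell\ge3$. Does the corank of $H_\Lambda$ converge in law to $\mu$ as $s\to\infty$?
\end{question}

\noindent We expect that it does. However, there is no comparable structure theorem in codimension four or more, and the argument of \S\ref{s6} is limited by the number of rational points of $\PP^\ell$.

Catalecticants make sense on any polarized variety.

\begin{question}
Let $L$ be an ample line bundle on a smooth, projective, geometrically connected surface $X$ over $k$. Is $\mu$ the limiting distribution of the corank of the form on $H^0(X,L^s)$ induced by a random functional on $H^0(X,L^{2s})$?
\end{question}

\noindent For $X=\PP^1\times\PP^1$, this asks for the rank of a random block Toeplitz matrix with Toeplitz blocks.

\begin{question}
Is the convergence in Theorems \ref{A} and \ref{B} exponentially fast in $s$?
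\end{question}

\end{document}
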